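\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}

\title{Near-Optimal Algorithms for Geometric Centers and Depth of Random Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
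\maketitle

\begin{abstract}
We prove an isolation theorem for set families of polynomial size. If every element receives a random $0/1$ weight, then the sets whose cost is within $\Delta$ of the minimum lie in polylogarithmically many Hamming balls of radius roughly $\Delta^2$. This makes branch and bound provably fast on arrangements defined by random samples.

We use it to compute centers and depth \emph{exactly} for $n$ independent samples in $\R^d$, where $d\ge3$ is fixed. For \emph{every} distribution, an algorithm that never errs finds a Tukey median in $O(n^{(d-1)/2+\eps})$ expected time. This is essentially the square root of the $O(n^{d-1})$ bound known since 2004. It is near linear for $d=3$, and for $d\ge4$ a smaller exponent would improve the worst-case bound as well. The yolk, and a halfspace with the fewest classification errors, take $O(n^{d/2+\eps})$ expected time. For smooth distributions, such as Gaussian mixtures, we compute an exact Tukey median and the yolk in $O(n\log n)$ time in every fixed dimension, with high probability over the sample.
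\end{abstract}

\section{Introduction}

\paragraph*{Implicit linear programming.}
In 2004, Chan \cite{Cha04} showed how to solve certain linear programs without listing their constraints. His technique, developed further by Chan, Har-Peled and Jones \cite{CHJ22}, finds the optimum about as fast as one can check a single candidate. For the Tukey median in $\R^d$, the check is a search of a $(d-1)$-dimensional arrangement, and it takes $O(n^{d-1})$ time. This appears hard to improve, because almost all the cells of the arrangement can be nearly tied for the optimum.

\paragraph*{Isolation.}
Randomness is the standard cure for ties. The isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV87} gives $n$ elements random weights from $\{1,\dots,2n\}$. In any family of subsets, the lightest set is then unique with probability at least $1/2$. Sampling also assigns random weights, since a point either enters the sample or does not. These weights, however, have only two values, and the lemma says nothing about them.

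\paragraph*{Isolation for geometric search.}
Geometric set families have only polynomially many members. We show that for such families two values suffice, if uniqueness is replaced by clustering: at every accuracy $\Delta$, the near-optimal sets form a few clusters of radius about $\Delta^2$.

This suggests a search that keeps increasing its accuracy. In an $e$-dimensional arrangement, examining a simplex crossed by $m$ hyperplanes at accuracy $\Delta$ takes roughly $(m/\Delta)^e$ time. With $m=\min(n,\Delta^2)$, this never exceeds $n^{e/2}$. The most expensive accuracy is $\Delta=\sqrt n$, and the rest of the way to the exact answer costs no more.

\subsection{Motivation \& problems studied}

\subsubsection{Tukey depth}
Let $P$ be a multiset of $n$ points in $\R^d$. The \emph{Tukey depth} of $x\in\R^d$ is the least number of points of $P$ in a closed halfspace that contains $x$. A deepest point is a \emph{Tukey median} \cite{Tuk75}. It is a basic estimator of location in robust statistics. By the centerpoint theorem, its depth is at least $n/(d+1)$.

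\subsubsection{The yolk}
A \emph{median hyperplane} has at least $\lceil n/2\rceil$ points of $P$ on each closed side. The \emph{yolk} is a smallest ball that meets every median hyperplane. It serves as the center of an electorate in spatial voting theory \cite{McK86}.

\subsubsection{Linear classification}
Given examples $(p_i,y_i)\in\R^d\times\{-1,1\}$, the task is to find $(w,w_0)$ minimizing the number of indices with $y_i(\ip{w}{p_i}+w_0)\le0$. This is empirical risk minimization for halfspaces under the $0/1$ loss.

\subsubsection{Random samples}
In statistics and learning, the input to these problems is usually a \emph{sample}: $n$ independent draws from an unknown distribution $\mu$. We ask whether this fact alone makes the problems easier. The distribution may be chosen by an adversary and may depend on $n$. It may have atoms, outliers and degeneracies. For instance, a bootstrap resample of any data set is a sample in this sense.

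\subsection{Previous work}

\subsubsection{On exact algorithms}
For $d\ge3$, the depth of a point can be computed in $O(n^{d-1})$ time by building an arrangement \cite{EOS86}. A Tukey median \cite{Cha04} and the yolk \cite{CHJ22} take $O(n^{d-1})$ expected time, and \cite{CHJ22} asks for faster yolk algorithms. Linear classification takes $O(n^d)$ time \cite{DEM96}. We know of no smaller exponents for samples, even Gaussian ones.

The \emph{affine degeneracy conjecture} states that a real RAM needs $n^{d-o(1)}$ time to detect $d+1$ points on a hyperplane in $\R^d$. It implies that the worst-case exponents are optimal for maximum depth \cite{Cha04,CHJ22} and for classification \cite{MOP26}. Although 3SUM is now subquadratic \cite{AV26}, finding the deepest point among halfplanes still needs near-quadratic time under the $k$-AP hypothesis \cite{Fis26}.

\subsubsection{On approximation}
Matheny and Phillips \cite{MP21} solve classification with additive error $\Delta$ in $\tO(n+(n/\Delta)^d)$ time. They thin the conflict lists while descending a hierarchy of cuttings, and our sketches in Section~\ref{sec:any} are a deterministic version of that idea. On a sample, we find the exact optimum in about the time they need for $\Delta=\sqrt n$.

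\subsubsection{On near-optimal solutions}
Beier and V\"ocking \cite{BV06} use isolation to turn approximate algorithms into exact ones under continuous noise. Caponnetto and Rakhlin \cite{CR06} show, for Donsker classes, that solutions within $o(\sqrt n)$ of the empirical optimum are asymptotically close to one another. This concerns the top scale of our theorem. Chatterjee and Ray \cite{CR24} study the clustering of near-optimal solutions in several random optimization problems. Multiscale search is also known to locate the minimum of a Brownian path quickly \cite{CHH17,GVM18}.

Our isolation proof borrows two ideas. One is the injection in Ta-Shma's proof of the isolation lemma \cite{TaS15}, which lowers the weights on a winning set. The other is Ekeland's variational principle \cite{Eke74}, which finds a stable point near any almost optimal one.

\subsection{Our results}

Fix $d\ge3$ and $\eps>0$. Table~\ref{tab} summarizes the running times.
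\begin{enumerate}[label=(\Alph*)]
\item In Theorem~\ref{thm:iso} we prove the isolation theorem. It holds for every family of polynomial size and involves no geometry.

\item For a sample from any distribution, the depth of a point and a Tukey median can be computed in $O(n^{(d-1)/2+\eps})$ expected time, and the yolk in $O(n^{d/2+\eps})$ expected time (Theorem~\ref{thm:any}). The algorithms are correct on every input, and the constants do not depend on the distribution.

\item Exact linear classification of a sample takes $O(n^{d/2+\eps})$ expected time, also for $d=2$ (Corollary~\ref{cor:erm}).

\item For depth, the median and classification, each bound is either near linear, or has an exponent that cannot be lowered without lowering the worst-case exponent (Lemma~\ref{lem:lower}).

\item For smooth distributions, an exact Tukey median and the yolk can be computed in $O(n\log n)$ expected time in every fixed dimension, with high probability over the sample (Theorem~\ref{thm:smooth}).
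\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
 & Previous (any input) & Any distribution & Smooth distribution\\ \hline\hline
Tukey median & $O(n^{d-1})$ \cite{Cha04} & $O(n^{(d-1)/2+\eps})$ & $O(n\log n)$\\
Yolk & $O(n^{d-1})$ \cite{CHJ22} & $O(n^{d/2+\eps})$ & $O(n\log n)$\\
Depth of a point & $O(n^{d-1})$ \cite{EOS86} & $O(n^{(d-1)/2+\eps})$ & \\
Classification & $O(n^{d})$ \cite{DEM96} & $O(n^{d/2+\eps})$ &
\end{tabular}
\caption{Exact algorithms. The new bounds are for samples, not for the worst case.}
\label{tab}
\end{table}

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:iso} proves the isolation theorem. Section~\ref{sec:lp} reduces the median and the yolk to searching parts of the dual arrangement. Sections~\ref{sec:any} and~\ref{sec:smooth} carry out this search for arbitrary and for smooth distributions. Section~\ref{sec:end} lists open problems.

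\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Throughout, $\delta>0$ is a small constant and $J=1/\delta$ is an integer. The notation $\tO$ hides factors $\log^{O(1)}n$. An event holds \emph{with high probability} if it fails with probability $O(n^{-c})$, for a constant $c$ that we may prescribe. Hidden factors may depend on $d$, $\delta$ and $c$, but the constant in an exponent $O(\delta)$ depends only on $d$. We assume that $n$ is large. The model is the real RAM, extended by roots of constant-degree polynomials in the case of the yolk. General position is not assumed.

\subsection{Duality}
For $a=(u,b)\in\R^d\times\R$ with $\|u\|_\infty=1$, let $h_a=\{y: \ip uy\ge b\}$. A \emph{chart} consists of the pairs $a$ whose $u$ lies in one facet of $[-1,1]^d$. There are $2d$ charts, and we identify each with $[-1,1]^{d-1}\times\R$. Within a chart, $p\in P$ is dual to the closed halfspace $\{(u,b): b\le\ip up\}$, whose boundary is the \emph{dual hyperplane} of $p$.

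The \emph{level} of $a$ is $\level(a)=|P\cap h_a|$, which is the number of dual halfspaces containing $a$. Since these are closed, a small enough move of $a$ cannot increase its level. The \emph{crossing distance} $\crs(a,a')$ is the number of dual halfspaces containing exactly one of $a$ and $a'$. The \emph{diameter} of a set of dual points refers to this distance, unless we say otherwise. A halfspace \emph{crosses} a relatively open simplex if its boundary meets the simplex without containing it.

\subsection{Windows}

\begin{definition}
A \emph{flat window} is a relatively open $(d-1)$-simplex in a chart. A \emph{solid window} is a nonempty set of the form
\[
Q(\sigma,x,\rho)=\{(u,b)\in\sigma: b<\ip ux-\rho\|u\|_2\},
\]
where $\sigma$ is an open $d$-simplex in a chart, $x\in\R^d$ and $\rho\ge0$. It consists of the halfspaces of $\sigma$ whose interior contains the ball with center $x$ and radius $\rho$.

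A point in the affine hull of a window $Q$ is \emph{generic} if every dual hyperplane through it contains $Q$. A \emph{window query} asks for $\opt(Q)$, the least level of a generic point of $Q$.
\end{definition}

\begin{lemma}\label{lem:flat}
Each of the following reduces, in $O(n)$ time, to $O(1)$ queries on flat windows: (i) computing the depth of a point $x$; (ii) a query on a solid window with $\rho=0$.
\end{lemma}
\begin{proof}
(i) The depth is the least level on the set $\{b=\ip ux\}$. In each chart this set is a $(d-1)$-polytope, which we triangulate. Small moves do not increase the level, so the minimum is attained at a generic point of one of the simplices.

(ii) Here $Q$ is an open polytope. Triangulate its boundary. For a $(d-1)$-simplex $\tau$ of the triangulation, let $k_\tau$ count the dual halfspaces that miss $Q$ and have $\tau$ on their boundary. The points of $Q$ close to a generic point $a$ of $\tau$ are generic and have level $\level(a)-k_\tau$. Conversely, the optimal generic points of $Q$ form an open set. From almost any of them, the ray along which $b$ increases leaves $Q$ at a generic point of some $\tau$, and the level does not increase along the ray. Hence $\opt(Q)=\min_\tau(\opt(\tau)-k_\tau)$.
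\end{proof}

\subsection{Cuttings, shallow cells and halving}
An open simplex crossed by $m$ halfspaces can be cut, in $O(m)$ deterministic time, into $O(1)$ open simplices that are each crossed by at most $m/2$ of them \cite{Chz93}. We also need two standard facts in a fixed dimension $e\ge2$.

\begin{lemma}\label{lem:shallow}
Cut an open $e$-simplex into cells by at most $N$ hyperplanes, and let $z$ be a point in one of the cells. For $N,k\ge1$, the cells separated from $z$ by at most $k$ hyperplanes have bottom-vertex triangulations of total size $O((Nk)^{e/2})$.
\end{lemma}
\begin{proof}
The bottom-vertex triangulation of a polytope has at most one simplex per maximal chain of faces. Translate the hyperplanes slightly, so that together with the facets of the simplex they form a simple arrangement. Every cell persists and its normal fan is refined, so its number of chains does not decrease. Each vertex now belongs to $O(1)$ chains. By Clarkson and Shor \cite{CS89}, $O(N^{\lfloor e/2\rfloor}k^{\lceil e/2\rceil})$ vertices are separated from $z$ by at most $k$ hyperplanes. We may assume $k\le N$, and the bound follows.
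\end{proof}

\begin{lemma}[Halving]\label{lem:halve}
Given $N$ halfspaces in $\R^e$, one can select at most $N/2$ of them in $O(N^{1+\delta})$ deterministic time, with the following property. If only the selected halfspaces are counted, each one twice, then levels and crossing distances of points lying on no boundary change by $O(N^{1-1/e})$.
\end{lemma}
\begin{proof}
Choose a vertical direction parallel to no boundary, and treat upper and lower halfspaces separately. Dualize the boundaries to points and perturb these infinitesimally, which does not affect the claim. Matou\v sek's partition theorem \cite{Mat92} groups the points into classes of size two or three, in $O(N^{1+\delta})$ time, so that any hyperplane splits $O(N^{1-1/e})$ classes. Take a pair from each class, and repeat on the at most $N/3$ leftovers until $O(1)$ remain. For any point on no boundary, only $O(N^{1-1/e})$ pairs have exactly one halfspace containing it. Select one halfspace from each pair.
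\end{proof}

\subsection{LP-type problems}
An \emph{LP-type problem} assigns to each subset $G$ of a finite set of constraints a value $f(G)$ in a totally ordered set. The value may only increase when constraints are added. A constraint \emph{violates} $G$ if adding it increases the value, and nested sets of equal value must have the same violators. A \emph{basis} of $G$ is a minimal subset with the same value. We assume that bases have constant size, and that a basis of $O(1)$ constraints can be found in constant time.

\begin{theorem}[{\cite[Theorem 4.5]{CHJ22}}]\label{thm:chj}
Suppose that each \emph{input} represents a set of constraints of such a problem, and that inputs of constant size can be solved in constant time. Suppose that, for an input of size $m$, each of the following takes $\mathcal D(m)$ time: (i) deciding whether one of its constraints violates a given basis; (ii) splitting it into $O(1)$ inputs of size at most $m/2$ that together represent the same constraints. If $\mathcal D(m)/m^\delta$ is increasing, then a basis for an input of size $n$ can be found in $O(\mathcal D(n))$ expected time.
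\end{theorem}

The algorithm never errs, and the hidden constant depends on $\mathcal D$ only through $\delta$.

\section{An isolation theorem for small families}\label{sec:iso}

\subsection{Settings and basic idea}
Let $X$ be a set of at most $n$ elements. Let $\F$ be a family of at most $n^{c_0}$ subsets of $X$, for a constant $c_0$. Each $S\in\F$ has an arbitrary integer \emph{offset} $f(S)$. For a uniformly random $W\subseteq X$, put
\[
\cost_W(S)=f(S)+|W\cap S|.
\]
The distance between two sets is the Hamming distance $|S\sd S'|$. We write $L=\ln n$.

Call $W$ bad if it has $K$ near-optimal sets that are far from one another. Choose one of them, and delete a few random elements of $W$ from it. The change is too small to affect probabilities, and the new $W$ is still almost bad. Yet the choice can be read off from the new $W$. So the almost bad event is about $K$ times as likely as the bad one. Repeating this shows that the bad event is very unlikely.

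\subsection{A single scale}
Let $\G$ be a family as above whose sets have size at most $m$, where $m\ge1$. Fix $r>0$ and a positive integer $K$. A set $U\in\G$ is \emph{$\lambda$-low} for $W$ if
\[
\cost_W(U)\le\cost_W(S)+\lambda\,(|S\sd U|+r)\qquad\text{for all }S\in\G.
\]
Let $\B(\lambda)$ be the event that there are $K$ sets that are $\lambda$-low and whose pairwise distances exceed $2r$.

\begin{lemma}\label{lem:scale}
If $1/r\le\lambda\le1/(L^5\sqrt m)$, then
$\Pr[\B(\lambda)]\le\frac4K\Pr[\B(L^4\lambda)]+e^{-\Omega(L^2)}$.
\end{lemma}
\begin{proof}
Set
\[
\Lambda=\log_2|\G|+2,\qquad \gamma=\frac1{4\Lambda\lambda},\qquad t=\frac{L^2}{\gamma}.
\]
Since $\Lambda=O(L)$, we have $t=O(L^3\lambda)$ and $t\sqrt m=O(L^{-2})$. Also, $tr\ge L^2$.

To break ties, choose independent uniform numbers $\pi(S)\in[0,1)$, and let $v_W(S)=\cost_W(S)+\pi(S)$. Call $U$ a \emph{pit} of $W$ if every $S\in\G\setminus\{U\}$ satisfies
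\begin{equation}\label{eq:pit}
v_W(U)-v_W(S)<\begin{cases}0&\text{if }|S\sd U|\le\gamma,\\ 2|S\sd U|/\gamma&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 1: Low sets are close to pits.}
Fix $W$ and a $\lambda$-low set $U_0$. We claim that, with probability at least $1/2$ over $\pi$, there is a pit within distance $r$ of $U_0$.

For an integer $i\ge0$, let $\G_i$ consist of the sets within distance $i\gamma$ of $U_0$. Let $M_i$ be the least cost in $\G_i$, and let $\nu_i$ be the number of sets of $\G_i$ attaining it. The quantity
\[
\Phi_i=\Lambda(M_0-M_i)+\log_2\nu_i
\]
is bounded, and $\Phi_0=0$. Choose $i$ maximizing $\Phi_i-i$. Since $U_0$ is $\lambda$-low and $\lambda r\ge1$,
\[
i\le\Phi_i\le\Lambda\lambda(i\gamma+r)+\Lambda\le i/4+2\Lambda\lambda r .
\]
Hence $i\gamma\le2r/3$. For each integer $j\ge1$ we have $\Phi_{i+j}-\Phi_i\le j$, and so
$\Lambda(M_i-M_{i+j})\le j+\Lambda-2<j\Lambda$. Costs are integers, so
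\begin{equation}\label{eq:drop}
M_i-M_{i+j}\le j-1.
\end{equation}
Taking $j=1$ gives $M_{i+1}=M_i$, and then $\nu_{i+1}\le2\nu_i$.

Thus, with probability at least $1/2$, the unique minimizer $U$ of $v_W$ over $\G_{i+1}$ lies in $\G_i$. Suppose it does. All sets within distance $\gamma$ of $U$ lie in $\G_{i+1}$, which gives the first case of \eqref{eq:pit}. Any other $S$ lies in $\G_{i+j}$, where $j=\lceil|S\sd U|/\gamma\rceil\le2|S\sd U|/\gamma$. By \eqref{eq:drop}, $v_W(U)-v_W(S)<j$. So $U$ is a pit, as claimed.

It follows that each $W\in\B(\lambda)$ has at least $K/2$ pits in expectation over $\pi$. We can therefore fix $\pi$ so that
\begin{equation}\label{eq:many}
\sum_{U\in\G}\Pr\bigl[W\in\B(\lambda)\text{ and $U$ is a pit of $W$}\bigr]\ge\frac K2\Pr[\B(\lambda)].
\end{equation}

\emph{Step 2: Deepening a pit.}
For $U\in\G$, form $D_U$ by picking each element of $W\cap U$ independently with probability $t$. Call a pair $(W,D)$ with $D\subseteq W\cap U$ \emph{typical for $U$} if:
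\begin{enumerate}[label=(\alph*),nosep]
\item $|D\setminus S|\ge t|U\setminus S|/4$ for all $S\in\G$ with $|U\setminus S|\ge\gamma/2$;
\item $|D\cap(S\sd S')|\le t(|S\sd S'|+r)$ for all $S,S'\in\G$;
\item $|(W\setminus D)\cap U|\ge|U|/2-L\sqrt m$.
\end{enumerate}
Over the joint choice of $W$ and $D_U$, the elements of $U$ belong to $D_U$ independently with probability $t/2$. In (a), the threshold is half the mean, and the mean is at least $L^2/4$. In (b), the threshold is at least twice the mean and at least $L^2$. In (c), the mean is $(1-t)|U|/2\ge|U|/2-\sqrt m$. By the Chernoff and Hoeffding bounds and a union bound, $(W,D_U)$ is typical except with probability $e^{-\Omega(L^2)}$.

Let $E_U$ be the collection of all sets $W\setminus D$ such that $W\in\B(\lambda)$, $U$ is a pit of $W$, and $(W,D)$ is typical for $U$. By (b), a set that is $\lambda$-low for $W$ is $(\lambda+t)$-low for $W\setminus D$. Since $\lambda+t\le L^4\lambda$, we have $E_U\subseteq\B(L^4\lambda)$.

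\emph{Step 3: The collections $E_U$ are disjoint.}
Suppose that $W'=W_1\setminus D_1=W_2\setminus D_2$ arises in this way from two sets $U_1\ne U_2$. Since $D_1\subseteq W_1\cap U_1$,
\[
v_{W'}(U_1)-v_{W'}(U_2)=v_{W_1}(U_1)-v_{W_1}(U_2)-|D_1\setminus U_2|.
\]
Adding the symmetric identity gives
\[
|D_1\setminus U_2|+|D_2\setminus U_1|=\bigl(v_{W_1}(U_1)-v_{W_1}(U_2)\bigr)+\bigl(v_{W_2}(U_2)-v_{W_2}(U_1)\bigr).
\]
Let $k=|U_1\sd U_2|$. If $k\le\gamma$, the right side is negative by \eqref{eq:pit}, which is impossible. If $k>\gamma$, the right side is less than $4k/\gamma$. But one of $U_1\setminus U_2$ and $U_2\setminus U_1$ has at least $k/2$ elements. By (a), the left side is then at least $tk/8=L^2k/(8\gamma)$, a contradiction.

\emph{Step 4: Comparing probabilities.}
Let $W'\in E_U$ and $a=|W'\cap U|$. By (c),
\[
\frac{\Pr[W\setminus D_U=W']}{\Pr[W=W']}=(1-t)^a(1+t)^{|U|-a}\le e^{t(|U|-2a)}\le e^{2tL\sqrt m}\le2.
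\]
Combining this with \eqref{eq:many} and Steps 2 and 3,
\[
\frac K2\Pr[\B(\lambda)]-e^{-\Omega(L^2)}\le\sum_U\Pr[W\setminus D_U\in E_U]\le2\sum_U\Pr[W\in E_U]\le2\Pr[\B(L^4\lambda)].\qedhere
\]
\end{proof}

\subsection{All the scales}

\begin{theorem}[Isolation]\label{thm:iso}
Let $\F$ be a family of at most $n^{c_0}$ subsets of a set of size at most $n$, with arbitrary integer offsets. With high probability, the following holds for all $\Delta\ge1$ at once. The sets of $\F$ whose cost is within $\Delta$ of the minimum can be covered by $\tO(1)$ Hamming balls of radius $\Delta^2n^\delta$. The hidden constants depend only on $c_0$, $\delta$ and the exponent of the failure probability.
\end{theorem}
\begin{proof}
It suffices to treat integers $\Delta\le\sqrt n$. Put $m_j=\Delta^2n^{\delta+j\delta/4}$ for $0\le j\le4J$.

Fix $\Delta$, an index $j\ge1$ and a center $S_0\in\F$. Let $\G$ consist of the sets of $\F$ within distance $m_j$ of $S_0$. Replace $W$ by $W\sd S_0$, which is again uniform. Replace each $S\in\G$ by $S\sd S_0$, with offset $f(S)-|S_0\setminus S|$. This preserves distances, and it lowers all costs by the same amount $|W\cap S_0|$. The sets now have size at most $m_j$.

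We apply Lemma~\ref{lem:scale} with $m=m_j$, $r=m_{j-1}/2$ and $K=4\lceil L^\kappa\rceil$, for a large constant $\kappa$. Let $\lambda_0=\Delta/r$. Then $\lambda_0\ge1/r$ and $\lambda_0\sqrt m\le2n^{-\delta/4}$. For $q=\lfloor\delta L/(20\ln L)\rfloor$ we have $L^{4q}\le n^{\delta/5}$. So the lemma applies to $\lambda=L^{4i}\lambda_0$ for all $0\le i<q$, and
\[
\Pr[\B(\lambda_0)]\le L^{-\kappa q}+qe^{-\Omega(L^2)}=O(n^{-\kappa\delta/21}).
\]
For large enough $\kappa$, with high probability $\B(\lambda_0)$ occurs for no choice of $\Delta$, $j$ and $S_0$.

Assume this, and call a set \emph{good} if its cost is within $\Delta$ of the minimum over $\F$. Every good set in $\G$ is $\lambda_0$-low. So a maximal collection of good sets in $\G$ with pairwise distances exceeding $2r=m_{j-1}$ has fewer than $K$ members. Thus the good sets in a ball of radius $m_j$ centered in $\F$ are covered by fewer than $K$ balls of radius $m_{j-1}$, again centered in $\F$. One ball of radius $m_{4J}\ge n$ contains all of $\F$. Hence $K^{4J}=\tO(1)$ balls of radius $m_0$ cover the good sets.
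\end{proof}

\begin{remark}
The radius is essentially best possible. Let $\F$ consist of the prefixes of $\{1,\dots,n\}$, with $f(S)=-\lfloor|S|/2\rfloor$, so that the costs form a random walk. For $2\le\Delta\le\sqrt n$, with high probability every prefix within distance $\Delta^2/L^2$ of an optimal one is good.
\end{remark}

\subsection{Samples have few valleys}

\begin{definition}
The multiset $P$ has \emph{few valleys} if the following holds for every window $Q$ and every $\Delta\ge1$. The generic points of $Q$ with level at most $\opt(Q)+\Delta$ can be divided into $\tO(1)$ groups, each of diameter $O(\Delta^2n^\delta)$.
\end{definition}

We need all windows at once, because the algorithms choose their windows after seeing $P$.

\begin{lemma}\label{lem:valleys}
A sample from any distribution $\mu$ has few valleys with high probability. The hidden constants do not depend on $\mu$.
\end{lemma}
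\begin{proof}
Draw a sample $X$ of $2n$ points, regarded as distinct elements, and a uniformly random $W\subseteq X$. The event $|W|=n$ has probability $\Omega(1/\sqrt n)$. Conditioned on it, $P=W$ is a sample of size $n$. So it suffices to prove the claim for a fixed $X$ and a uniformly random $W$.

For a window $Q$, let $\F_Q$ be the family of sets $X\cap h_a$, over the points $a\in Q$ that are generic for $X$. It has $O(n^d)$ members. We claim that only $n^{O(1)}$ different families arise. Triangulate the dual arrangement of $X$ into $n^{O(1)}$ relatively open, possibly unbounded, simplices of all dimensions. The family $\F_Q$ is determined by which of them meet $Q$ in a set of dimension $\dim Q$. Each such condition is a first-order statement of constant size about the $O(1)$ reals that describe $Q$. By quantifier elimination, it depends only on the signs of $O(1)$ polynomials of constant degree. The claim follows from the Milnor--Thom bound on sign patterns \cite[Section 6.2]{Mat02}.

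Apply Theorem~\ref{thm:iso}, with zero offsets, to each of these families, and take a union bound. The cost of $X\cap h_a$ is the level of $a$ with respect to $W$. Crossing distances with respect to $W$ are at most the Hamming distances in $X$. Finally, a point of $Q$ that is generic for $W$ can be moved inside $Q$ to become generic for $X$, without changing $W\cap h_a$.
\end{proof}

\section{The Tukey median and the yolk as implicit LPs}\label{sec:lp}

We follow the approach of \cite{CHJ22}, in a form that allows degenerate inputs.

\subsection{The input space}
In linear time, find the least $\beta\ge0$ such that the cube $C=[-\beta,\beta]^d$ contains more than $dn/(d+1)$ points of $P$. Points outside $C$ have depth less than $n/(d+1)$, so every Tukey median lies in $C$. The \emph{box} of a chart is its part with $|b|\le d\beta+1$.

Triangulate the boxes, and apply cuttings recursively until no simplex is crossed. This defines a forest, of which we build only the nodes we visit. A node stores its open simplex, the list of dual halfspaces crossing it, and the number containing it. Its size is the length of the list.

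The constraints are the leaves, and a node represents the leaves below it. The $O(1)$ roots together form the initial input. A node of size $m$ is split in $O(m)$ time, and a node of constant size has $O(1)$ leaves. All points of a leaf $\tau$ have the same level, denoted $\level(\tau)$.

\subsection{The Tukey median}
For a leaf $\tau$, let $K_\tau=\{x:\ip ux\le b\text{ for all }(u,b)\in\tau\}$. This set is closed and convex. For a set $G$ of leaves, let
\[
k_G(x)=\min\{\level(\tau):\tau\in G,\ x\notin K_\tau\},
\]
where an empty minimum is $n+1$.

If $G$ is the set of all leaves and $x\in C$, then $k_G(x)$ is the depth of $x$. Indeed, if $x\notin K_\tau$, then some halfspace of $\tau$ contains $x$. Conversely, take $(u,b)$ realizing the depth, with $b=\ip ux$ and hence $|b|\le d\beta$. Decrease $b$ slightly, which keeps the level, and then move slightly into a leaf $\tau$. Then $x\notin K_\tau$, and $\level(\tau)$ is at most the depth.

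Let $f(G)$ be the lexicographic minimum of $(-k_G(x),x)$ over $x\in C$. It exists because the sets $\{k_G\ge k\}$ are closed, and it is monotone in $G$. If $f(G)=(-k,x)$, then $\tau$ violates $G$ exactly when $\level(\tau)<k$ and $x\notin K_\tau$. This depends only on the value, so the problem is LP-type. By Helly's theorem, $d+1$ leaves exclude the value $k+1$ throughout $C$, and $d+1$ more exclude the value $k$ at all lexicographically smaller points. So bases have size at most $2d+2$.

A node $\sigma$ has a violating leaf if and only if $Q=Q(\sigma,x,0)$ is nonempty and $\opt(Q)<k$.

\subsection{The yolk}
A ball misses some median hyperplane if and only if it lies in the interior of some $h_a$ with $\level(a)\le n/2$. For one direction, shift the missed hyperplane slightly towards the ball. For the other, the $\lceil n/2\rceil$th smallest value of $\ip up$ over $P$ is less than $b$, and it defines a median hyperplane.

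Such an $a$ can be taken in a leaf. We have $b>-d\beta$, since $h_a$ cannot contain $C$. If $b>d\beta+\frac12$, we may decrease it to $d\beta+\frac12$, since $h_a$ then still misses $C$. A small move now puts $a$ in a leaf.

The yolk is therefore the lexicographically least $(\rho,x)$ satisfying, for each leaf $\tau$ of level at most $n/2$, the closed convex constraint
\[
\ip ux-\rho\|u\|_2\le b\qquad\text{for all }(u,b)\in\tau .
\]
Every median hyperplane meets $C$, including those orthogonal to the axes. So we may restrict to $0\le\rho\le d\beta$ and $\|x\|_\infty\le(d+1)\beta$. This convex program is LP-type, and its bases have constant size by Helly's theorem. A node $\sigma$ has a violating leaf if and only if $Q=Q(\sigma,x,\rho)$ is nonempty and $\opt(Q)\le n/2$.

Theorem~\ref{thm:chj}, with $\mathcal D(m)=O(m+Tm^\delta)$, now gives the following.

\begin{lemma}\label{lem:reduce}
Suppose that every query on a solid window inside a box can be answered in expected time $T\ge1$. Then a Tukey median, its depth, and the yolk can be computed in $O(n+Tn^\delta)$ expected time. The median needs only windows with $\rho=0$.
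\end{lemma}

\section{Window queries for arbitrary distributions}\label{sec:any}

Let $Q$ be a window of dimension $e\in\{d-1,d\}$, so $e\ge2$. We work in its affine hull. Put $s=n^\delta$ and $n_j=n/s^j$. A \emph{cell of generation $j$} is an open $e$-simplex whose generic points have diameter at most $n_j$. The only cell of generation $0$ is the simplex that defines $Q$.

\subsection{Sketches}
We cannot afford to list the halfspaces crossing every cell we visit, so we use a weighted subset.

\begin{definition}
A \emph{sketch} of a cell $\sigma$ consists of a set $H$ of dual halfspaces crossing $\sigma$, a weight $\omega\ge1$, and a number $\theta$. Let $\level_H$ and $\crs_H$ count only the members of $H$. The sketch has \emph{error} $\Delta$ if all generic $a,a'\in\sigma$ satisfy
\[
|\level(a)-\theta-\omega\level_H(a)|\le\Delta\quad\text{and}\quad|\crs(a,a')-\omega\crs_H(a,a')|\le\Delta .
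\]
\end{definition}

Choose generic points $a_0,\dots,a_e\in\sigma$ very close to its vertices. Every halfspace crossing $\sigma$ separates $a_0$ from another $a_i$. So any set $H$ of such halfspaces satisfies
\begin{equation}\label{eq:size}
|H|\le e\cdot\max_{a,a'}\crs_H(a,a'),
\end{equation}
where the maximum is over generic points of $\sigma$.

\subsection{The algorithm}
The algorithm runs in phases $i=0,\dots,J$. Phase $i$ starts with a set of \emph{live} cells of generation $i$, one of which contains an optimal generic point of $Q$. It uses the accuracy $\Delta=n_{i+1}/2$ and has three steps.

\paragraph{Sketching.}
We compute new sketches for the live cells and all their ancestors, from the root down. A cell $\sigma$ of generation $j$ starts with the sketch of its parent. The root starts with all the halfspaces, $\omega=1$ and $\theta=0$. Remove from $H$ the halfspaces that do not cross $\sigma$, adding $\omega$ to $\theta$ for each one that contains $\sigma$. Then, as long as $|H|>A(n_j/\Delta)^e$, apply Lemma~\ref{lem:halve} to $H$ and double $\omega$. Here $A$ is a large constant.

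We claim that each generation adds at most $\Delta/(J+1)$ to the error. By induction, the error before halving is at most $\Delta\le n_j$. So $\omega|H|\le2en_j$ by \eqref{eq:size}, and halving does not increase $\omega|H|$. A halving at size $N$ thus adds error $O(\omega N^{1-1/e})=O(n_jN^{-1/e})$. These terms grow geometrically, and their sum is $O(\Delta A^{-1/e})$. This proves the claim for large $A$. Every live cell now has a sketch of error $\Delta$ and size $O(s^e)$.

\paragraph{Subdividing.}
For each live cell $\sigma$, we find $R\subseteq H$ such that all generic $a,a'\in\sigma$ satisfy:
\begin{enumerate}[label=(\roman*),nosep]
\item if $\crs_R(a,a')=0$, then $\omega\crs_H(a,a')\le\Delta$;
\item $\crs_R(a,a')=O(\log n)\cdot\bigl(1+\omega\crs_H(a,a')/\Delta\bigr)$.
\end{enumerate}
To do so, pick each member of $H$ with probability $\min(1,A'\omega\ln n/\Delta)$, for a large constant $A'$. There are $O(n^{2e})$ combinatorially different pairs $a,a'$. By the Chernoff bound, (i) and (ii) hold with probability at least $1/2$. We check them by brute force, in $|H|^{O(1)}=n^{O(\delta)}$ time, and repeat if they fail.

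Cut $\sigma$ by the boundaries of $R$, and take the bottom-vertex triangulation of each piece. The resulting open simplices are the children of $\sigma$. By (i), each has diameter at most $2\Delta=n_{i+1}$, as required.

\paragraph{Pruning.}
Discard the children that miss $Q$, which takes constant time per child. For each other child, evaluate $\theta+\omega\level_H$ at one of its points that lies on no boundary of $H$. This \emph{estimate} is within $2n_{i+1}$ of the level of every generic point of the child. The new live cells are the children whose estimate is within $4n_{i+1}$ of the least estimate in this phase.

\subsection{Analysis}

\begin{lemma}\label{lem:correct}
The algorithm computes $\opt(Q)$ on every input. Moreover, every live cell of generation $i$ contains a generic point of $Q$ with level at most $\opt(Q)+8n_i$.
\end{lemma}
\begin{proof}
The second claim is trivial for the root. Consider phase $i$. The optimal generic points form an open set, so some child contains one. Its estimate is at most $\opt(Q)+2n_{i+1}$, and every estimate is at least $\opt(Q)-2n_{i+1}$. So this child stays live. Every new live cell has an estimate of at most $\opt(Q)+6n_{i+1}$, which gives the second claim.

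After the last phase, $8n_{J+1}=8/s<1$. Each live cell then has level $\opt(Q)$ throughout, and rounding its estimate gives this value.
\end{proof}

\begin{lemma}\label{lem:count}
Let $Z$ be a set of generic points with diameter at most $m\le n$. The number of cells of generation $j$ that the algorithm creates and that meet $Z$ is
\[
\tO\Bigl(\bigl(\tfrac n{n_j}\cdot\max(1,\tfrac m{n_j})\bigr)^{e/2}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be a subdivided cell of generation $l$ that contains a point $z\in Z$. Put
\[
k_l=\max\bigl(1,\min(m,n_l)/n_{l+1}\bigr).
\]
By (ii), every $z'\in Z\cap\sigma$ has $\crs_R(z,z')=\tO(k_l)$. By (ii) and \eqref{eq:size}, $|R|=\tO(s)$. So, by Lemma~\ref{lem:shallow}, $\tO((sk_l)^{e/2})$ children of $\sigma$ meet $Z$. Multiply these bounds over the $j=O(1)$ generations, using $s^j=n/n_j$ and $\prod_{l<j}k_l=\max(1,m/n_j)$.
\end{proof}

\begin{lemma}\label{lem:query}
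If $P$ has few valleys, then a query on any $e$-dimensional window takes $O(n^{e/2+O(\delta)})$ expected time. On every input, it takes $n^{O(d)}$ expected time.
\end{lemma}
\begin{proof}
Consider phase $i$. The root takes $O(n^{1+O(\delta)})$ time. A cell of generation $j\ge1$ receives a sketch of size at most $\min\bigl(en_{j-1},A(n_{j-1}/\Delta)^e\bigr)$. So the expected time spent on it, including its subdivision if it is live, is at most $n^{O(\delta)}$ times
\[
w_j=\min\bigl(n_j,(n_j/\Delta)^e\bigr)\ge1.
\]
Suppose that $P$ has few valleys. By Lemma~\ref{lem:correct}, every live cell meets one of $\tO(1)$ groups of diameter at most $m$, where $m\le n$ and $m=O(n_i^2n^\delta)=O(\Delta^2s^3)$. The same is true of its ancestors. So Lemma~\ref{lem:count} bounds the number of cells of generation $j$ processed in this phase. Up to logarithmic factors, the product of this number and $w_j$ is at most
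\[
\Bigl(\frac n{n_j}\Bigr)^{e/2}n_j\le n^{e/2}\quad\text{if }n_j\ge m,\qquad
\Bigl(\frac{nm}{n_j^2}\Bigr)^{e/2}\Bigl(\frac{n_j}\Delta\Bigr)^e=O\bigl((ns^3)^{e/2}\bigr)\quad\text{if }n_j<m.
\]
The first case uses $e\ge2$. Summing over the $O(1)$ generations and phases gives the first bound. For the second, apply Lemma~\ref{lem:count} with $Z$ the set of all generic points and $m=n$.
\end{proof}

\subsection{Putting everything together}

\begin{theorem}\label{thm:any}
Fix $d\ge3$ and $\eps>0$. There are randomized algorithms, correct on every input, with the following expected running times on a sample of $n$ points from any distribution on $\R^d$:
\begin{enumerate}[label=(\roman*),nosep]
\item $O(n^{(d-1)/2+\eps})$ for the Tukey depth of a point, which may depend on the sample;
\item $O(n^{(d-1)/2+\eps})$ for a Tukey median and its depth;
\item $O(n^{d/2+\eps})$ for the yolk.
\end{enumerate}
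The hidden constants depend only on $d$ and $\eps$.
\end{theorem}
\begin{proof}
Choose $\delta$ small in terms of $d$ and $\eps$, and suppose first that $P$ has few valleys. Part (i) follows from Lemma~\ref{lem:flat}(i) and Lemma~\ref{lem:query} with $e=d-1$. Part (ii) follows in the same way from Lemmas~\ref{lem:reduce} and~\ref{lem:flat}(ii). Part (iii) follows from Lemmas~\ref{lem:reduce} and~\ref{lem:query} with $e=d$.

By Lemma~\ref{lem:valleys}, the remaining samples have probability $O(n^{-c})$, for a constant $c$ of our choice. They take $n^{O(d)}$ expected time, so they contribute $O(1)$ to the expectation.
\end{proof}

\begin{corollary}\label{cor:erm}
Fix $d\ge2$ and $\eps>0$. Given $n$ independent examples from any distribution on $\R^d\times\{-1,1\}$, a linear classifier with the fewest errors can be found in $O(n^{d/2+\eps})$ expected time.
\end{corollary}
\begin{proof}
The least number of errors is the depth of the origin among the points $-y_i(p_i,1)\in\R^{d+1}$, which form a sample. Any point of a final live cell in the best flat window gives an optimal $(w,w_0)$.
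\end{proof}

\subsection{On the exponent}
A sample of size $n$ is at least as hard as a worst-case input of size about $\sqrt n$.

\begin{lemma}\label{lem:lower}
Let $\alpha\ge1$. Suppose that an algorithm finds a Tukey median of a sample and its depth with probability at least $3/4$, in $O(n^\alpha)$ expected time, uniformly over all distributions. Then the same can be done for an arbitrary set of $m$ points, with probability at least $2/3$, in $\tO(m^{2\alpha})$ expected time. The analogous statements hold for the depth of a point and for classification.
\end{lemma}
\begin{proof}
Draw $n=\Theta(m^2\log m)$ points uniformly from the given set. Apply Hoeffding's inequality to the $O(m^d)$ subsets cut off by halfspaces. With probability at least $11/12$, the sample count of every halfspace, multiplied by $m/n$, differs from its true count by less than $1/2$. The same then holds for the depth of every point. Depths are integers, so a median of the sample is a median of the given set, and rounding recovers its depth. The other two problems are handled in the same way.
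\end{proof}

For $d\ge4$, an exponent below $(d-1)/2$ in Theorem~\ref{thm:any}(ii) would therefore improve Chan's worst-case bound by a polynomial factor. It would also refute the randomized form of the affine degeneracy conjecture. By \cite{MOP26}, so would an exponent below $d/2$ in Corollary~\ref{cor:erm}, for $d\ge3$.

\section{Window queries for smooth distributions}\label{sec:smooth}

\subsection{Background}

\begin{definition}
A distribution $\mu$ is \emph{smooth} if (S1) the function $F(a)=\mu(h_a)$ is $C^\infty$ on each chart, and (S2) $\mu(h_a\sd h_{a'})=\Theta(\|a-a'\|)$ on each bounded part of a chart.
\end{definition}

Every distribution whose density is a positive Schwartz function is smooth. Examples are finite mixtures of nondegenerate Gaussians, and any compactly supported distribution with Gaussian noise added. To see this, note that within a chart the boundary of $h_a$ is the graph of an affine function on $\R^{d-1}$, whose coefficients are the coordinates of $a$ up to sign. Differentiating under the integral gives (S1). Over a point $y$, two such graphs are $O(\|a-a'\|(1+\|y\|))$ apart, which gives the upper bound in (S2). Over the unit cube they enclose a bounded region of volume $\Omega(\|a-a'\|)$, which gives the lower bound.

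In this section $\mu$ is fixed and smooth, and hidden constants may depend on it. With high probability, $P$ has few valleys, $\beta=O(1)$, and every wedge $V=h_a\setminus h_{a'}$ satisfies
\begin{equation}\label{eq:vc}
\bigl||P\cap V|-n\mu(V)\bigr|=O\bigl(\sqrt{n\mu(V)\log n}+\log n\bigr).
\end{equation}
The last is the relative deviation bound for classes of bounded VC dimension \cite{LLS01}, applied at each dyadic value of $\mu(V)$. We assume that all three events hold.

We store $P$ in a partition tree \cite{Mat92}, in $O(n\log n)$ time. It counts the points in a halfspace or a wedge in $\tO(n^{1-1/d})$ time, and reports them in constant additional time per point.

\subsection{The algorithm}
In Section~\ref{sec:any}, the level inside a cell of diameter $m$ was known only to within about $m$. Smoothness lets us predict it to within about $\sqrt m$, which is what the isolation theorem requires.

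Let $s=\lceil n^\delta\rceil$. For $1\le j\le J$, put $\ell_j=s^{-j}$ and $\Delta_j=\sqrt{n\ell_j}\,\ln^2n$. Note that $\ell_J=\Theta(1/n)$. The cells of generation $j$ are now the cubes of the grid $\ell_j\mathbb Z^d$ whose interiors meet the box.

\begin{lemma}\label{lem:interp}
For a cube of generation $j$, $O(1)$ counting queries yield a polynomial $g$ of constant degree such that $|g-\level|\le\Delta_j$ on the cube.
\end{lemma}
\begin{proof}
Let $a_0$ be a corner. By (S2) and \eqref{eq:vc}, every $a$ in the cube satisfies
\[
\level(a)=\level(a_0)+n\bigl(F(a)-F(a_0)\bigr)+O(\Delta_j/\log n).
\]
Replacing $F$ by its Taylor polynomial of degree $J$ adds an error of $O(n\ell_j^{J+1})=O(1)$. So the level is within $O(\Delta_j/\log n)$ of some polynomial of degree $J$.

Let $g$ have degree at most $J$ in each variable and interpolate the level on the regular grid of $(J+1)^d$ points in the cube. Interpolation reproduces polynomials of degree $J$. Its operator norm, in the maximum norm, is a constant independent of the side length. Hence $|g-\level|=O(\Delta_j/\log n)$, which is at most $\Delta_j$ for large $n$.
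\end{proof}

Let $Q$ be a solid window inside a box. We start with the $O(s^d)$ cubes of generation $1$. In round $j$, we discard the open cubes that miss $Q$. For each other cube, we find $g$ and compute its infimum over the part of the cube in $Q$, to within $\Delta_j$. Binary search does this with $O(\log n)$ semialgebraic tests of constant size. The result is the estimate of the cube. We keep the cubes whose estimate is within $4\Delta_j$ of the least one. If $j<J$, we cut each of them into $s^d$ cubes for the next round.

After round $J$, we treat each remaining cube directly. A dual halfspace crossing it separates two of its corners. By (S2) and \eqref{eq:vc}, only $O(\log n)$ dual halfspaces separate two corners, and we report them by wedge queries. One more counting query determines the level throughout the cube. We triangulate the arrangement inside the cube, and test each open $d$-simplex against $Q$. The answer is the least level of a simplex that meets $Q$.

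\subsection{Analysis}

\begin{lemma}\label{lem:smoothq}
The algorithm computes $\opt(Q)$ in $O(n^{1-1/d+O(\delta)})$ time.
\end{lemma}
\begin{proof}
The estimate of a cube is within $2\Delta_j$ of the least level of a generic point of $Q$ in it. As in Lemma~\ref{lem:correct}, some kept cube contains an optimal generic point, so the answer is correct. Also, every kept cube contains a generic point of $Q$ with level at most $\opt(Q)+8\Delta_j$.

These points form $\tO(1)$ groups of diameter $\tO(n^{1+\delta}\ell_j)$. By (S2) and \eqref{eq:vc},
\[
\crs(a,a')\ge\Omega(n\|a-a'\|)-O(\log n).
\]
So each group has Euclidean diameter $\tO(n^\delta\ell_j)$ and meets $\tO(n^{d\delta})$ cubes. The algorithm therefore handles $O(n^{O(\delta)})$ cubes in all. Each takes $O(1)$ range queries and $\tO(1)$ further time.
\end{proof}

For small $\delta$, Lemmas~\ref{lem:reduce} and~\ref{lem:smoothq} give $O(n)$ expected time after the partition tree is built. This proves the following.

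\begin{theorem}\label{thm:smooth}
Fix $d\ge3$. There is a randomized algorithm with the following property for every smooth distribution $\mu$ on $\R^d$. With high probability over a sample of $n$ points from $\mu$, it computes an exact Tukey median, its depth, and the exact yolk in $O(n\log n)$ expected time. The algorithm does not know $\mu$, but the hidden constants may depend on it.
\end{theorem}

\section{Conclusions}\label{sec:end}

On a sample from any distribution, an exact Tukey median costs about the square root of the best known worst-case time. On a sample from a smooth distribution, it costs no more than sorting.

Three questions remain. Can the factor $n^\delta$ in Theorem~\ref{thm:iso}, and the factor $n^\eps$ in Theorem~\ref{thm:any}, be made polylogarithmic? Is $d/2$ the right exponent for the yolk? Finally, the algorithm of Theorem~\ref{thm:smooth} may err on an unlikely sample. Can it be made correct on every input while staying near linear on Gaussian samples, for $d\ge4$?

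\end{document}
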